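\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\U{{\mathrm U}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\rot{\mathrm{rot}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{A closed formula for the master field on the sphere\\ and the complexity of Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a closed formula for the large $N$ limit of $\U(N)$ Yang--Mills Wilson loops on the two-dimensional sphere. It holds for every loop with finitely many transverse double points, on both sides of the Douglas--Kazakov transition. The existence of such a formula was proposed by Rusakov, and Dahlqvist and Norris established one for the class of splittable loops. We also show that the limit can be evaluated on any loop, to any number of digits, in polynomial time. In contrast, for every fixed $N\geq 2$, it is \#P-hard to find even the sign of a Wilson loop expectation.
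\end{abstract}

\section{Introduction}

\subsection{Wilson loops and the master field}

Consider a connected graph embedded in a sphere of area $T$, whose faces have areas $a_1,\ldots,a_F>0$. Let $p_t$ be the kernel of $e^{t\Delta/2}$ on $\U(N)$ for the inner product $N\Tr(X^*Y)$, and set $\tr=\frac1N\Tr$. Given a matrix $g_e\in\U(N)$ for each edge, we write $g_\ell$ for the product of these matrices and their inverses along a loop $\ell$. The \emph{Wilson loop expectation} of $\ell$ is the real number
\begin{equation}\label{eq:DS}
W_N(\ell)=\frac1{p_T(1)}\int\tr(g_\ell)\prod_{f=1}^Fp_{a_f}(g_{\partial f})\prod_edg_e .
\end{equation}
Dahlqvist and Norris \cite{DN} proved that $W_N(\ell)$ has a limit $\Phi_T(\ell)$ as $N\to\infty$, called the \emph{master field} on the sphere.

The limit is governed by an even, compactly supported probability measure $\mu_T$, found by Douglas and Kazakov \cite{DoK} (see \cite{LM} for proofs). We describe it through its Stieltjes transform
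\[
G(z)=\int\frac{\mu_T(dy)}{z-y}.
\]
For $T\leq\pi^2$ we have $G(z)=\frac T2\big(z-\sqrt{z^2-4/T}\big)$. For $T>\pi^2$, let $\kappa\in(0,1)$ be the solution of $T=8EK-4(1-\kappa)K^2$, where $K$ and $E$ are the complete elliptic integrals of modulus $\sqrt\kappa$. Set $\beta=4K/T$ and $\alpha=\sqrt\kappa\,\beta$. Then $\mu_T$ is supported by $[-\beta,\beta]$ and
\begin{equation}\label{eq:G}
G(z)=\frac{Tz}2-\frac{2\sqrt{(z^2-\alpha^2)(z^2-\beta^2)}}{\beta z}\int_0^1\frac{ds}{(1-\alpha^2s^2/z^2)\sqrt{(1-s^2)(1-\kappa s^2)}} .
\end{equation}
Throughout the paper, $\oint$ denotes an integral over positively oriented circles centred at $0$, \emph{divided by $2\pi i$ for each variable}. We fix $R$ such that $\mu_T$ is supported in $(-R,R)$. For a simple loop enclosing an area $t$, one has \cite{Bou,DaK,DN}
\begin{equation}\label{eq:simple}
\Phi_T(\ell)=\oint_{|z|=R}e^{G(z)-tz}\,dz .
\end{equation}

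On loops with self-intersections, $\Phi_T$ is characterized by the Makeenko--Migdal differential equations. Rusakov \cite{Rus} proposed, without proof, that it should have a closed expression on every loop with transverse double points; see \cite[\S6.5]{DN}. Such an expression is proved in \cite[Proposition 6.6]{DN} for \emph{splittable} loops, those for which the two loops obtained by cutting at any double point meet only at that point. This condition already fails for the standard projection of the trefoil knot. Our first goal is to remove it.

\subsection{Noncrossing smoothings}

A loop $\ell$ is \emph{regular} if it is an immersion whose only multiple points are finitely many transverse double points. We remove a point from one of its faces, called the \emph{outer face}, and view $\ell$ in the oriented plane. A loop $\gamma$ drawn along $\ell$ then has a winding number $n_\gamma(f)$ around each face $f$, and a signed area
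\[
A(\gamma)=\sum_fn_\gamma(f)\,a_f .
\]

To \emph{smooth} a double point $v$ is to reconnect its two incoming branches to its two outgoing branches in the other way. This produces two arcs running side by side. Smoothing a set $S$ of double points turns $\ell$ into a family $\Gamma(S)$ of loops. For $v\in S$, we denote by $L(v)$ and $R(v)$ the loops of $\Gamma(S)$ that contain the left and the right arc at $v$. After its corners are rounded, each $\gamma\in\Gamma(S)$ has a rotation number $\rot(\gamma)$, the number of turns made by its tangent.

Each smoothing changes the number of loops by one, so that $|\Gamma(S)|\leq|S|+1$. We call $S$ \emph{noncrossing} if equality holds. This has two classical reformulations:
\begin{enumerate}
\item the connected multigraph on $\Gamma(S)$ with edges $\{L(v),R(v)\}$, $v\in S$, is a tree;
\item no two points $v,v'\in S$ are visited by $\ell$ in the order $v,v',v,v'$.
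\end{enumerate}
The loop is splittable exactly when the set of all its double points is noncrossing.

\subsection{Main results}

\begin{theorem}\label{thm:formula}
For every $T>0$, every regular loop $\ell$ on the sphere of area $T$ and every choice of outer face,
\begin{equation}\label{eq:main}
\Phi_T(\ell)=\sum_{S\ \mathrm{noncrossing}}\ \int_{[0,1]^{\Gamma(S)}}\oint\ 
\frac{\displaystyle\prod_{\gamma\in\Gamma(S)}G(z_\gamma)\,e^{u_\gamma\rot(\gamma)G(z_\gamma)-A(\gamma)z_\gamma}}{\displaystyle\prod_{v\in S}\big(z_{L(v)}-z_{R(v)}\big)}\ dz\,du ,
\end{equation}
where $z_\gamma$ runs over the circle of radius $R+u_\gamma$.
\end{theorem}

Only the order of the radii matters. Hence the contour integral is an entire function of $u$ on each region where the $u_\gamma$ have a given order, and there is no convergence issue. For a counterclockwise simple loop, the integral over $u$ produces $e^{G}-1$ and we recover \eqref{eq:simple}. For the trefoil, the sum has four terms. As a check, one may replace $\mu_T$ by the uniform measure on $[-\frac12,\frac12]$, which is its limit as $T\to\infty$. The two loops with one double point then give the known planar values $e^{-(s+t)/2}$ and $e^{-s/2-t}(1-t)$, where $s,t$ are the areas of the bounded faces.

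The number of terms in \eqref{eq:main} can be exponential in the number of double points. Our next two results determine the actual cost of evaluating Wilson loops. An \emph{instance} consists of a graph embedded in the sphere, positive rational areas for its faces, and an arbitrary closed walk $\ell$ in the graph. Its \emph{size} is its binary length plus $\lceil T\rceil+\lceil1/T\rceil$.

\begin{theorem}\label{thm:easy}
There is a deterministic algorithm which, given an instance and an integer $p\geq1$, computes $\Phi_T(\ell)$ within $2^{-p}$ in time polynomial in $p$ and in the size of the instance.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $N\geq2$. Each of the following problems is \#P-hard under polynomial-time Turing reductions:
\begin{enumerate}
\item given an instance such that $W_N(\ell)\neq0$, find the sign of $W_N(\ell)$;
\item given an instance, approximate $|W_N(\ell)|$ within a factor $2$.
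\end{enumerate}
\end{theorem}

Thus, unless all of \#P can be computed in polynomial time, the analogue of Theorem \ref{thm:easy} fails for every nonabelian unitary group.

\subsection{Related works}

\subsubsection{Yang--Mills theory}

Boulatov \cite{Bou} and Daul--Kazakov \cite{DaK} found \eqref{eq:simple}, and the latter integrated the loop equations in a few examples. The reduction of general loops to simple ones was made rigorous in \cite{DN} and by Hall \cite{Hal}, using the Makeenko--Migdal equations of \cite{DGHK}. In those reductions the areas have to remain nonnegative. We show that, for fixed $T$, the master field is an entire function of the areas, which lifts this constraint. The linear algebra of the equations goes back to Kazakov \cite{Kaz} and L\'evy \cite{Lev17}. For the master field on other surfaces, see \cite{Lev17,PPSY} for the plane and \cite{Dah} for higher genus.

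At finite $N$, L\'evy \cite{Lev26} expresses Wilson loop expectations as sums over assignments of one highest weight to each face. We use a single random highest weight instead. For one strand, our expression is the average of ratios of dimensions, weighted by differences of Casimir numbers, that comes from Pieri's rule. It appears in \cite{DaK,DN} for the sphere and in \cite{Lem} for positive genus.

\subsubsection{Hecke algebras and link invariants}

We use the action of the degenerate affine Hecke algebra described by Arakawa and Suzuki \cite{AS}. The induction in Proposition \ref{prop:residue} is the usual one for Markov traces \cite{Jon,OR}, and the resulting integral is of the same kind as Opdam's formula for the trace of an affine Hecke algebra \cite{Opd}. The variables $u_\gamma$, which order the loops and multiply their rotation numbers, are a continuous analogue of the labels in Jaeger's model for the HOMFLY polynomial \cite{Jae}.

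\subsubsection{Counting complexity}

Theorem \ref{thm:hard} rests on Vertigan's theorem on the Tutte polynomial of planar graphs \cite{Ver}. The idea of recovering an exact value from signs, by locating the zero of an affine function, is taken from Goldberg and Jerrum \cite{GJ}.

\tableofcontents

\section{Preliminary tools}

We set $\hbar=1/N$ and $V=\C^N$.

\subsection{Random highest weights}

For a highest weight $\lambda=(\lambda_1\geq\cdots\geq\lambda_N)$, let $V_\lambda$ be the irreducible representation, $\chi_\lambda$ its character and $d_\lambda$ its dimension. Set
\[
y_i(\lambda)=\hbar\Big(\lambda_i+\frac{N+1}2-i\Big),\qquad\|\lambda\|=\max_i|y_i(\lambda)|.
\]
By Weyl's formula, $d_\lambda$ is proportional to $\prod_{i<j}(y_i-y_j)$. The Casimir operator $C=\hbar\sum_{a,b}E_{ab}E_{ba}$ acts on $V_\lambda$ by the scalar $c_2(\lambda)=N\sum_iy_i^2-\frac{N^2-1}{12}$, which is at least $1$ for $\lambda\neq0$. We have $p_t=\sum_\lambda e^{-tc_2(\lambda)/2}d_\lambda\chi_\lambda$. Equivalently, if $U$ has density $p_t$, then $\E[\rho(U)]=e^{-tC/2}$ in every representation $\rho$.

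Pieri's rule states that $V_\lambda\otimes V$ is the sum of the $V_{\lambda+e_i}$, over the $i$ for which $\lambda+e_i$ is nonincreasing. We encode it in the functions
\[
Q_\lambda(z)=\prod_{i=1}^N\frac{z-y_i+\hbar/2}{z-y_i-\hbar/2},\qquad\omega(z)=\frac{z^2}{z^2-\hbar^2}.
\]

\begin{lemma}\label{lem:pieri}
The poles of $Q_\lambda$ are the points $x=y_i+\hbar/2$ such that $\lambda+e_i$ is nonincreasing. They are simple, and
\[
c_2(\lambda+e_i)-c_2(\lambda)=2x,\qquad\frac{d_{\lambda+e_i}}{d_\lambda}=N\operatorname*{Res}_{z=x}Q_\lambda(z),\qquad Q_{\lambda+e_i}(z)=Q_\lambda(z)\,\omega(z-x).
\]
\end{lemma}

\begin{proof}
Adding $e_i$ replaces $y_i$ by $y_i+\hbar$, which gives the first and third identities. The residue of $NQ_\lambda$ at $y_i+\hbar/2$ is $\prod_{j\neq i}\frac{y_i+\hbar-y_j}{y_i-y_j}$. It vanishes if $\lambda_{i-1}=\lambda_i$, and otherwise it is the ratio of dimensions.
\end{proof}

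Let $\E_{N,T}$ be the expectation for the probability measure $p_T(1)^{-1}d_\lambda^2e^{-Tc_2(\lambda)/2}$ on highest weights. We shall use the following known fact \cite[\S3]{DN}, \cite{LM}: as $N\to\infty$,
\begin{equation}\label{eq:LLN}
\frac1N\sum_i\delta_{y_i(\lambda)}\longrightarrow\mu_T\quad\text{weakly, in probability.}
\end{equation}
We also need a tail bound.

\begin{lemma}\label{lem:tail}
There is $R_0=R_0(T)$ such that $\E_{N,T}\big[N^ce^{c\|\lambda\|}\mathbf 1_{\|\lambda\|>R_0}\big]\to0$ for every $c>0$.
\end{lemma}

\begin{proof}
List the $y_i$ in random order. Given the last $N-1$ of them, the first has a law proportional to $P(y)^2e^{-NTy^2/2}$ on a lattice of mesh $\hbar$, where $P$ is a polynomial of degree $N-1$. The points $y_i(0)$ are $N$ consecutive lattice points in $[-\frac12,\frac12]$. Let $M$ be the maximum of $|P|$ over them. Lagrange interpolation gives
\[
|P(y)|\leq M\frac{\big(2N(|y|+1)\big)^{N-1}}{(N-1)!}\leq M\big(2e(|y|+1)\big)^N .
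\]
The normalizing constant is at least $M^2e^{-NT/8}$. Hence a site $y$ is occupied with probability at most $N(2e(|y|+1))^{2N}e^{-NT(y^2-1/4)/2}$. This is at most $Ne^{-NTy^2/4}$ for $|y|>R_0$, if $R_0$ is large enough. Summing over these sites gives the result.
\end{proof}

\subsection{From loops to braid words}

The next lemma is the standard decomposition into lassos. We give the proof in order to see that it is effective.

\begin{lemma}\label{lem:lasso}
Given a loop $\ell$ and an outer face, one can construct in polynomial time a numbering of the faces, with the outer one last, and a nonempty word $w$ in $U_1,\ldots,U_F$ without inverses, such that
\begin{equation}\label{eq:lasso}
W_N(\ell)=\frac1{p_T(1)}\E\big[\tr\,w(U_1,\ldots,U_F)\;p_{a_F}(U_F)\big].
\end{equation}
Here $U_1,\ldots,U_{F-1}$ are independent with densities $p_{a_f}$, and $U_F=(U_1\cdots U_{F-1})^{-1}$. Once $U_F$ is substituted, the total exponent of $U_f$ in $w$ is $\pm n_\ell(f)$.
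\end{lemma}

\begin{proof}
By gauge invariance, we may contract a spanning tree in \eqref{eq:DS}. The remaining graph has one vertex, and its dual is a tree, which we root at the outer face. Every other face $f$ is separated from its parent by one edge, carrying a variable $g_f$.

Proceeding from the root, we order the children $f_1,\ldots,f_r$ of each face and orient their edges. We do it so that the boundary of the root reads $g_{f_1}\cdots g_{f_r}$, and the boundary of any other face $f$ reads $U_f:=g_f(g_{f_1}\cdots g_{f_r})^{-1}$. This change of variables is triangular, so it preserves the Haar measure.

Number the faces other than the root in depth-first order. Then $g_f$ is the ordered product of the variables $U$ in the subtree of $f$, and the boundary of the root is $U_1\cdots U_{F-1}$. This gives \eqref{eq:lasso} for a word with inverses. We remove them by $U_f^{-1}=U_{f+1}\cdots U_FU_1\cdots U_{f-1}$, and we replace the empty word by $U_1\cdots U_F$. Finally, for $f<F$, the loop that represents $U_f$ winds $\pm1$ times around $f$ and does not wind around the other faces.
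\end{proof}

We use \eqref{eq:lasso} to define $W_N(\ell)$ also when some of $a_1,\ldots,a_{F-1}$ vanish, the corresponding $U_f$ being the identity.

Let $H_n$ be the algebra generated by the symmetric group $S_n$, with adjacent transpositions $\sigma_i$, and by commuting elements $x_1,\ldots,x_n$, subject to
\[
x_{i+1}\sigma_i=\sigma_ix_i+\hbar,\qquad x_j\sigma_i=\sigma_ix_j\quad(j\neq i,i+1).
\]
It acts on $V_\lambda\otimes V^{\otimes n}$, whose factors we number from $0$ to $n$. The group $S_n$ permutes the last $n$ factors, and
\[
x_j=\frac{C_j-C_{j-1}}2=\frac12+\hbar\sum_{i=0}^{j-1}\sum_{a,b}E_{ab}^{(i)}E_{ba}^{(j)},
\]
where $C_j$ is the Casimir operator of the product of the factors $0,\ldots,j$. The relations hold because $\sum_{a,b}E_{ab}\otimes E_{ba}$ is the flip on $V\otimes V$. The $x_j$ are self-adjoint, and their norms are at most $\|\lambda\|+n$ by Lemma \ref{lem:pieri}. We write $\Tr_\lambda$ for the trace on this space.

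A \emph{braid word} is a product of letters $\sigma_i$ and $e^{-bx_j}$, with $b\geq0$. We draw it from left to right on $n$ strands: $\sigma_i$ is a crossing of the positions $i$ and $i+1$, and $e^{-bx_j}$ is a \emph{dot} of weight $b$ in position $j$. We close the diagram by joining the two ends of each position $j$, and we put a \emph{mark} $j$ at the junction. The word is \emph{cyclic} if the result is a single closed curve.

\begin{proposition}\label{prop:braid}
One can construct in polynomial time a cyclic braid word $h$ on $n=|w|$ strands such that, for all $N$,
\[
W_N(\ell)=\E_{N,T}\Big[\frac{\Tr_\lambda(h)}{Nd_\lambda}\Big].
\]
The diagram of $h$ does not depend on the areas. Each dot has one of the $a_f$ as its weight, and the total weight is at most $nT$.
\end{proposition}

\begin{proof}
For $g\in\U(N)$, let $\varphi(g)$ be the expectation in \eqref{eq:lasso}, computed with $U_F=(U_1\cdots U_{F-1})^{-1}g$. This function is smooth and central, so
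\[
\varphi(1)=\sum_\lambda d_\lambda\int\varphi\chi_\lambda=\sum_\lambda d_\lambda\,\E_0\big[\chi_\lambda(U_1\cdots U_F)\,\tr\,w\big],
\]
where all $F$ variables are independent under $\E_0$.

Write $w=U_{f(1)}\cdots U_{f(n)}$. Let $\rho_f$ be the representation of $\U(N)$ on $V_\lambda\otimes V^{\otimes n}$ that acts on the factor $0$ and on the $n_f$ factors $j$ such that $f(j)=f$. For a suitable $n$-cycle $\pi_0$, we have
\[
\chi_\lambda(U_1\cdots U_F)\,\Tr\,w=\Tr_\lambda\big(\pi_0\,\rho_1(U_1)\cdots\rho_F(U_F)\big).
\]
If $\pi_f\in S_n$ moves the first $n_f$ positions to those occupied by the letter $U_f$, then
\[
\E_0[\rho_f(U_f)]=\pi_fe^{-a_fC_{n_f}/2}\pi_f^{-1}=e^{-a_fc_2(\lambda)/2}\,\pi_fe^{-a_f(x_1+\cdots+x_{n_f})}\pi_f^{-1}.
\]
We take $h=\pi_0\prod_f\pi_fe^{-a_f(x_1+\cdots+x_{n_f})}\pi_f^{-1}$ and write each permutation with at most $n^2$ adjacent transpositions. The product of all the permutations is $\pi_0$, so $h$ is cyclic.
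\end{proof}

\section{Large $N$ asymptotics}

\subsection{A residue formula at finite $N$}

The polynomial representation of $H_n$ is the homomorphism to $\C(z_1,\ldots,z_n)\rtimes S_n$ given by
\begin{equation}\label{eq:poly}
x_j\mapsto z_j,\qquad\sigma_i\mapsto\frac\hbar{z_{i+1}-z_i}+\Big(1-\frac\hbar{z_{i+1}-z_i}\Big)s_i ,
\end{equation}
where $s_i$ exchanges $z_i$ and $z_{i+1}$. Write the image of $h$ as $\sum_{\pi\in S_n}h_\pi(z)\pi$, and let $h_e$ be the coefficient of the identity. Its poles lie on the diagonals $z_i=z_j$. The same definition applies to braid words.

\begin{proposition}\label{prop:residue}
Let $h$ be an element of $H_n$ or a braid word. Then
\begin{equation}\label{eq:residue}
\frac{\Tr_\lambda(h)}{d_\lambda}=\oint h_e(z)\prod_{j=1}^nNQ_\lambda(z_j)\prod_{i<j}\omega(z_j-z_i)\,dz,
\end{equation}
on circles $|z_j|=r_j$ such that $r_1>\|\lambda\|+1$ and $r_{j+1}>r_j+1$.
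\end{proposition}

\begin{proof}
By expanding the exponentials, it is enough to treat $h\in H_n$. We argue by induction on $n$, the case $n=0$ being trivial.

Every element of $H_n$ is a sum of permutations multiplied on the right by polynomials. Every permutation lies in $S_{n-1}$ or in $S_{n-1}\sigma_{n-1}S_{n-1}$. Moreover $x_n$ commutes with $H_{n-1}$, and $\sigma_{n-1}x_n^r-x_{n-1}^r\sigma_{n-1}$ is a polynomial. Hence $H_n$ is spanned by the elements $ax_n^r$ and $a\sigma_{n-1}b$, with $a,b\in H_{n-1}$.

For each of these, we show that the partial trace over the last factor is an element $h'\in H_{n-1}$ satisfying
\begin{equation}\label{eq:step}
h'_e=\oint h_e\,J\,dz_n,\qquad\text{where }J=NQ_\lambda(z_n)\prod_{i<n}\omega(z_n-z_i).
\end{equation}
The induction hypothesis then gives \eqref{eq:residue}. All the poles in \eqref{eq:step} lie inside the circle, so the integral is the coefficient of $z_n^{-1}$ at infinity.

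Suppose that $h=ax_n^r$. The coefficient of $z_n^{-1}$ in $z_n^rJ$ is a polynomial $q(z_1,\ldots,z_{n-1})$. Decompose $V_\lambda\otimes V^{\otimes(n-1)}$ by applying Pieri's rule $n-1$ times. On each summand $V_\mu$, the elements $x_1,\ldots,x_{n-1}$ act by scalars, and $Q_\mu(z)=Q_\lambda(z)\prod_{i<n}\omega(z-x_i)$. By Schur's lemma and Lemma \ref{lem:pieri}, the partial trace of $x_n^r$ acts there by
\[
\sum_i\frac{d_{\mu+e_i}}{d_\mu}\Big(y_i(\mu)+\frac\hbar2\Big)^r=\sum\operatorname{Res}\big(z^rNQ_\mu(z)\big)=q(x_1,\ldots,x_{n-1}).
\]
Thus $h'=a\,q(x_1,\ldots,x_{n-1})$, and both sides of \eqref{eq:step} are equal to $a_eq$.

Suppose that $h=a\sigma_{n-1}b$. The partial trace of the flip is the identity, so $h'=ab$. The term of \eqref{eq:poly} containing $s_{n-1}$ produces only permutations that move $n$. Therefore
\[
h_e=\sum_{\pi\in S_{n-1}}a_\pi\,\pi(b_{\pi^{-1}})\,\frac\hbar{z_n-z_{\pi(n-1)}} .
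\]
Since $J\to N$ at infinity, the integral of $J$ against each of these fractions is $1$. The right side of \eqref{eq:step} is thus $(ab)_e$.
\end{proof}

\subsection{Passing to the limit}

Let $h$ be a cyclic braid word and $S$ a set of its crossings. Every loop of $\Gamma(S)$ contains at least one mark. Suppose that $|\Gamma(S)|=n$. Then each loop contains exactly one mark, which we use as its label. Let $A_j(S)$ be the total weight of the dots on the loop $j$. For a crossing $v$ of the positions $i$ and $i+1$, let $v^-$ and $v^+$ be the labels of the loops that arrive at $v$ in position $i$ and in position $i+1$.

\begin{proposition}\label{prop:limit}
Let $h$ be given by Proposition \ref{prop:braid}. For all $a_1,\ldots,a_{F-1}\geq0$ and $a_F>0$ with sum $T$,
\begin{equation}\label{eq:nested}
\lim_{N\to\infty}W_N(\ell)=\sum_{\substack{S\ \mathrm{noncrossing}\\|S|=n-1}}\ \oint_{R<|z_1|<\cdots<|z_n|}\frac{\prod_{j=1}^ne^{G(z_j)-A_j(S)z_j}}{\prod_{v\in S}(z_{v^+}-z_{v^-})}\,dz .
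\end{equation}
In particular, the limit extends to an entire function of $a$ on the hyperplane $\sum_fa_f=T$.
\end{proposition}

\begin{proof}
Expand each crossing by \eqref{eq:poly}, and let $S$ be the set of crossings where the first term is chosen. The remaining transpositions multiply to the identity exactly when $|\Gamma(S)|=n$. Moving them to the right gives
\[
h_e=\sum_{S:\,|\Gamma(S)|=n}\ \prod_{v\in S}\frac\hbar{z_{v^+}-z_{v^-}}\prod_{v\notin S}\Big(1-\frac\hbar{z_{v^+}-z_{v^-}}\Big)\prod_je^{-A_j(S)z_j}.
\]
In this sum $|S|\geq n-1$, with equality exactly for noncrossing sets. So $N^{n-1}h_e$ converges, uniformly on fixed disjoint circles, to the sum over these sets.

We may assume that $R_0\geq R$. On the event $\|\lambda\|\leq R_0$, apply \eqref{eq:residue} with $r_j=R_0+2j$. The factors $\omega$ tend to $1$, and
\[
Q_\lambda(z)=\exp\Big(\frac1N\sum_i\frac1{z-y_i}+O(\hbar)\Big).
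\]
This is bounded on the circles and, by \eqref{eq:LLN}, converges to $e^{G(z)}$ in probability. Off this event, we use the bound $|\Tr_\lambda(h)|/(Nd_\lambda)\leq N^{n-1}e^{nT(\|\lambda\|+n)}$ and Lemma \ref{lem:tail}. Proposition \ref{prop:braid} now yields \eqref{eq:nested}, in which the radii can be changed freely as long as their order is kept. The last assertion holds because the $A_j(S)$ are linear in $a$ and $G$ depends only on $T$.
\end{proof}

For $w=U_1$ we may take $h=e^{-a_1x_1}$, and \eqref{eq:nested} reduces to \eqref{eq:simple}.

\section{Proof of Theorem \ref{thm:formula}}

Denote by $\Psi(\ell)$ the right side of \eqref{eq:main}. We show that $\Psi$ and $\Phi_T$ solve the same differential equations with the same initial condition. The work lies in the initial condition, where the whole inner area is carried by a single face.

\subsection{Invariance under homotopy}

\begin{proposition}\label{prop:homotopy}
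Fix a point $o$ of the plane and a number $t$. Define $\Psi$ on regular loops that avoid $o$ by taking for $A(\gamma)$ the product of $t$ and of the winding number of $\gamma$ around $o$. Then $\Psi(\ell)$ depends only on the winding number of $\ell$ around $o$.
\end{proposition}

\begin{proof}
Two regular loops with the same winding number are freely homotopic in the punctured plane. By general position, they are related by isotopies and by the three Reidemeister moves for plane curves, performed in discs that avoid $o$. Given all oriented versions of the second move, it suffices to check one oriented version of the third \cite{Pol}. Isotopies do not change $\Psi$.

For each move, we fix the set of smoothed points outside the disc and sum over the choices inside. If $a$ is an arc in the disc, we write $(z_a,u_a)$ for the variables of the loop containing it, and we set
\[
Y_a=e^{u_aG(z_a)},\qquad[ab]=\frac1{z_a-z_b}.
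\]
Adding a curl of rotation number $\varepsilon=\pm1$ to the arc $a$ multiplies the integrand by $Y_a^\varepsilon$.

A smoothing may also create a simple loop $c$ inside the disc, with rotation number $\varepsilon$ and $A(c)=0$. It is on the left of a neighbouring arc $a$ if $\varepsilon=1$ and on its right if $\varepsilon=-1$. The corresponding factor is therefore $\varepsilon[ca]$. We have
\begin{equation}\label{eq:bubble}
\int_0^1\oint G(z_c)Y_c^\varepsilon\,[ca]\,dz_c\,du_c=-\int_0^{u_a}G(z_a)e^{\varepsilon uG(z_a)}\,du=\varepsilon\,(1-Y_a^\varepsilon).
\end{equation}
Indeed, the integrand is $O(z_c^{-2})$ at infinity, and its only possible pole outside the contour is $z_a$, which occurs when $u_c<u_a$.

\medskip
\emph{First move.} Let the arc $a$ receive a curl of rotation number $\varepsilon$. Smoothing the new double point adds one to both $|S|$ and $|\Gamma(S)|$, so it does not affect the noncrossing condition. By \eqref{eq:bubble}, the two choices contribute the factors $Y_a^\varepsilon$ and $1-Y_a^\varepsilon$, whose sum is $1$.

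\medskip
\emph{Second move.} Let $v,v'$ be the two new double points. Smoothing neither gives the term that was present before the move. We must show that the other choices contribute zero in total.

Suppose that the two strands have the same direction. Smoothing both points gives two edges with the same endpoints, so the multigraph is not a tree. Smoothing only $v$, or only $v'$, gives two arcs $a,b$ that cross once. The factors are $[ab]$ and $[ba]$, and they cancel.

Suppose that the strands have opposite directions. The boundary of the new bigon is then oriented, with rotation number $\varepsilon$. Smoothing both points gives this simple loop $c$, an arc $a$ that turns back at $v$, and an arc $b$ that turns back at $v'$. Smoothing only $v$ gives the same two arcs, with a curl on $b$. Smoothing only $v'$ gives a curl on $a$. The number $|\Gamma(S)|-|S|$ is the same in the three cases, so all three or none are noncrossing. In the former event, the two single smoothings contribute
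\[
\varepsilon[ba]\,Y_b^\varepsilon+\varepsilon[ab]\,Y_a^\varepsilon=\varepsilon[ab]\,(Y_a^\varepsilon-Y_b^\varepsilon).
\]
The double smoothing has the factor $[ca][cb]=[ab]([ca]-[cb])$. By \eqref{eq:bubble}, it contributes $\varepsilon[ab](Y_b^\varepsilon-Y_a^\varepsilon)$. The total is zero.

\medskip
\emph{Third move.} Take three strands with the same direction. We compare the sequences of crossings $s_1s_2s_1$ and $s_2s_1s_2$, where positions are now counted from the left. After smoothing, call $a,b,c$ the arcs that enter the disc in positions $1,2,3$. The loops, their rotation numbers and their areas depend only on the permutation realized by these arcs.

Smoothing all three points gives two edges with the same endpoints, and is excluded. The other choices give the following factors.
\[
\begin{array}{c|c|c|c}
\text{points smoothed}&\text{permutation}&s_1s_2s_1&s_2s_1s_2\\\hline
0&s_1s_2s_1&1&1\\
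1&s_2s_1&[ab]&[ab]\\
1&s_1s_2&[bc]&[bc]\\
1&e&[ac]&[ac]\\
2&s_1&[ab][bc]+[ac][ba]&[bc][ac]\\
2&s_2&[ab][ac]&[bc][ab]+[ac][cb]
\end{array}
\]
Within a row, $|S|$ and $|\Gamma(S)|$ are constant, so all terms or none are noncrossing. In each row the last two entries are equal as rational functions.
\end{proof}

\subsection{The Makeenko--Migdal equations}

Let $v$ be a double point of $\ell$. Let $f_1$ be the face between its two outgoing branches, $f_3$ the face between its two incoming branches, $f_2$ the face on the left and $f_4$ the face on the right. These faces need not be distinct. Set
\[
D_v=\partial_{a_{f_1}}-\partial_{a_{f_2}}+\partial_{a_{f_3}}-\partial_{a_{f_4}} .
\]
This vector field preserves the total area. If $\ell',\ell''$ are the two loops obtained by smoothing $v$, then for positive areas
\begin{equation}\label{eq:MM}
D_v\Phi_T(\ell)=\Phi_T(\ell')\,\Phi_T(\ell''),
\end{equation}
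by \cite[Theorem 2.4]{DN}; see \cite{DGHK} for the equation at finite $N$.

\begin{lemma}\label{lem:MM}
We have $D_v\Psi(\ell)=\Psi(\ell')\Psi(\ell'')$.
\end{lemma}

\begin{proof}
Let $S$ be noncrossing. The winding number of a loop increases by one when we pass from its right to its left. If $v\notin S$, every passage of a loop $\gamma\in\Gamma(S)$ through $v$ is straight, and $D_vA(\gamma)=0$. The term of $S$ is then annihilated by $D_v$.

If $v\in S$, then $D_vA(L(v))=-1$ and $D_vA(R(v))=1$, while the other areas are constant. So $D_v$ multiplies the integrand by $z_{L(v)}-z_{R(v)}$ and removes the factor attached to $v$. The noncrossing sets containing $v$ are the unions of $\{v\}$, a noncrossing set of $\ell'$ and a noncrossing set of $\ell''$. With that factor removed, the integrals factorize accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We argue by induction on the number of double points. By Proposition \ref{prop:limit}, the difference $\Delta(a)=\Phi_T(\ell)-\Psi(\ell)$ is an entire function on the hyperplane $\sum_fa_f=T$. The loops $\ell'$ and $\ell''$ have fewer double points than $\ell$. By \eqref{eq:MM} and Lemma \ref{lem:MM}, we get $D_v\Delta=0$ for positive areas, and therefore on the whole hyperplane.

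Let $\sum_f\varphi(f)a_f$ be a linear form annihilated by all the $D_v$. The jump of $\varphi$ from the right to the left of $\ell$ does not change when $\ell$ goes through a double point, so it is constant. Hence $\varphi$ is a linear combination of $1$ and $n_\ell$. The $D_v$ thus span the common kernel of the total area and of $A(\ell)$, and $\Delta$ is an entire function of $A(\ell)$ alone. This also holds when there is no double point.

Choose a face $f$ that shares an edge with the outer face, so that $\varepsilon=n_\ell(f)=\pm1$. For $t\in(0,T)$, give area $t$ to $f$, area $T-t$ to the outer face, and area $0$ to the others. By Lemma \ref{lem:lasso}, $w$ reduces to $U_f^{\pm1}$. Hence $W_N(\ell)$ is the expectation of a simple loop, and the limit \eqref{eq:nested} is equal to \eqref{eq:simple}. By Proposition \ref{prop:homotopy}, we may compute $\Psi(\ell)$ on a circle with rotation number $\varepsilon$ and signed area $\varepsilon t$:
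\[
\Psi(\ell)=\int_0^1\oint G(z)e^{\varepsilon uG(z)-\varepsilon tz}\,dz\,du=\varepsilon\oint e^{\varepsilon G(z)-\varepsilon tz}\,dz=\oint e^{G(z)-tz}\,dz .
\]
The last step substitutes $\varepsilon z$ for $z$ and uses that $G$ is odd. So $\Delta$ vanishes when $A(\ell)=\varepsilon t$ with $0<t<T$, and it vanishes identically.
\end{proof}

\section{Complexity of Wilson loops}

\subsection{The master field in polynomial time}

In this subsection we take $R=\lceil2+4/\sqrt T\rceil$.

\begin{lemma}\label{lem:computeG}
For $|z|\geq R$ we have $|G(z)|\leq1$. One can compute $G(z)$ within $2^{-p}$ in time polynomial in $p$, $T$, $1/T$ and the binary lengths of $T$ and $z$.
\end{lemma}

\begin{proof}
This is clear for $T\leq\pi^2$. For $T>\pi^2$, the classical formulas for the derivatives of $K$ and $E$ give $dT/dK=8E\geq8$. Since $K=\pi/2$ at $T=\pi^2$, we obtain $K\leq\pi/2+(T-\pi^2)/8$. Hence $\beta\leq2/\pi$, which proves the bound on $G$. We also have $dK/d\kappa\geq\pi/8$ and
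\[
K\geq\int_0^1\frac{ds}{1-\kappa s^2}\geq\frac12\log\frac1{1-\kappa}.
\]
Therefore $dT/d\kappa\geq\pi$ and $1-\kappa\geq e^{-T/4-2}$. In this range, $K$ and $E$ are computable in polynomial time by the arithmetic-geometric mean \cite{Bre}. So is $\kappa$, by bisection. The two expressions of $G$ agree at $\kappa=0$, so we may replace $T$ by $\pi^2$ when the two are equal at the working precision.

The integral in \eqref{eq:G} is $\sum_jI_j(\alpha/z)^{2j}$, where $|\alpha/z|\leq\frac12$ and
\[
I_j=\int_0^1\frac{s^{2j}\,ds}{\sqrt{(1-s^2)(1-\kappa s^2)}},\qquad0\leq I_j\leq K,\qquad|\partial_\kappa I_j|\leq\frac K{1-\kappa}.
\]
For $\kappa\leq\frac34$, we compute $I_j$ from its power series in $\kappa$. For $\kappa\geq\frac12$, we use $I_0=K$, $I_1=(K-E)/\kappa$ and
\[
(2j+3)\kappa I_{j+2}=(2j+2)(1+\kappa)I_{j+1}-(2j+1)I_j ,
\]
which loses a bounded number of bits at each step.
\end{proof}

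\begin{proof}[Proof of Theorem \ref{thm:easy}]
We evaluate \eqref{eq:nested} on the circles $|z_j|=R+j$. Let $m$ be the number of crossings of $h$.

We first discretize the integral. Multiply the sum of the integrands by $z_1\cdots z_n$. The result is holomorphic on the product of the annuli $\big||z_j|-R-j\big|\leq\frac14$, where it is bounded by
\[
M=2^m\big(2e(R+n+1)\big)^ne^{nT(R+n+1)}.
\]
We want its constant Laurent coefficient. Its average over $q$ equally spaced nodes on each circle retains the Laurent monomials whose exponents are all multiples of $q$. By Cauchy's estimates, the error is at most
\[
M\Big(\Big(1+\frac{2\theta^q}{1-\theta^q}\Big)^n-1\Big),\qquad\theta=\Big(1+\frac1{4(R+n)}\Big)^{-1}.
\]
This is less than $2^{-p-1}$ for some polynomially bounded $q$.

Let $\Omega$ be the set of the $nq$ nodes. The discretized expression is a sum over all noncrossing sets $S$ and all assignments of a node $z\in\Omega$ to each loop of $\Gamma(S)$. Each term is the product of the following factors:
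\begin{itemize}
\item for the mark $j$, the factor $ze^{G(z)}/q$ if $z$ lies on the circle $j$, and $0$ otherwise;
\item for a dot of weight $b$, the factor $e^{-bz}$;
\item for a smoothed crossing, the factor $1/(z-z')$, where $z$ and $z'$ are the nodes of the loops arriving in the higher and the lower position (or $0$ if they lie on the same circle).
\end{itemize}
The condition $|S|=n-1$ is automatic, since a loop with two marks has weight zero.

Follow the closed curve once, and list its marks, its dots and its visits to crossings as events $1,\ldots,k$. If $i$ is a visit to a crossing, let $i'$ be the other visit. Let $w_i(z)$ be the factor above if $i$ is a mark or a dot, and $1$ otherwise. Let $K_i(z,z')$ be the factor of a smoothed crossing, when the loop arriving at the visit $i$ carries $z$ and the other loop carries $z'$.

Let $B_z(i,j)$ be the sum of the weights of the events $i,\ldots,j$, where only crossings with both visits in this interval may be smoothed, and where the loop entering the interval carries $z$. For an empty interval we set $B_z=1$. Smoothing a crossing visited at $i<i'$ detaches the events between the two visits, and no other smoothed crossing links them to the rest. Hence
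\[
B_z(i,j)=w_i(z)B_z(i+1,j)+\sum_{z'\in\Omega}K_i(z,z')\,B_{z'}(i+1,i'-1)\,B_z(i'+1,j),
\]
where the sum is present only if $i$ is a visit to a crossing and $i<i'\leq j$. The required value is $\sum_{z\in\Omega}B_z(1,k)$, and it is obtained in $O(k^2|\Omega|^2)$ operations.

Finally, this value is a sum of at most $2^k|\Omega|^{k+1}$ products of at most $k$ factors, and each factor is bounded by the exponential of a polynomial. It is therefore enough to approximate the factors by dyadic numbers with polynomially many bits, using Lemma \ref{lem:computeG}, and to run the recursion exactly.
\end{proof}

\subsection{Hardness at finite $N$}

Fix $N\geq2$, and let $P$ be the flip on $V\otimes V$. For $\pi\in S_{2m}$, set $\tau_j=(2j-1\ \ 2j)$, $\tau_S=\prod_{j\in S}\tau_j$ and
\[
Z_\pi(c)=\Tr_{V^{\otimes2m}}\Big(\pi\bigotimes_{j=1}^m(1+c_jP)\Big)=\sum_{S\subset\{1,\ldots,m\}}N^{\mathrm{cyc}(\pi\tau_S)}\prod_{j\in S}c_j ,
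\]
where $\mathrm{cyc}$ is the number of cycles.

\begin{lemma}\label{lem:gadget}
Given $\pi$, rational numbers $c_j\in[-N,N]$ and an integer $p$, one can construct an instance $\ell$ and a rational number $\xi\neq0$ such that
\[
|\xi W_N(\ell)-Z_\pi(c)|\leq2^{-p}.
\]
The running time and the size of the instance are polynomial in $p$ and in the length of the data.
\end{lemma}

\begin{proof}
If $c_j<-1$, we write $1+c_jP=c_jP(1+P/c_j)$ and absorb $P$ in $\pi$. So we may assume that all $c_j\geq-1$.

The trace of $\pi$ against a tensor product of matrices is a product of traces, one for each cycle of $\pi$. We have $P=\sum_{a,b}E_{ab}\otimes E_{ba}$ and $\sum_{a,b}\Tr(XE_{ab}YE_{ba})=\Tr X\,\Tr Y$. Hence, after adding fewer than $2m$ tensor factors equal to $P$, we may assume that $\pi$ has a single cycle.

If $U$ has density $p_t$, the values of the Casimir operator on $V\otimes V$ and on $V\otimes V^*$ give
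\[
\E[U\otimes U]=e^{-t}\Big(\cosh\frac tN-\sinh\frac tN\,P\Big),\qquad\E[U\otimes U^{-1}]=e^{-t}+\frac{1-e^{-t}}NP .
\]
Let $p'\geq1$. Each of the operators $P$ and $1+cP$, with $-1\leq c\leq N$, is within $2^{-p'}$ of a multiple of one of these two expectations. We can choose the multiplier and $t$ to be positive rational numbers with $O(p')$ bits, and $t=O(p')$.

For $p'$ a large enough multiple of $p+m$, it follows that $Z_\pi(c)$ is within $2^{-p-1}$ of $\xi\,\E[\tr\,w]$. Here $w$ is a word in independent matrices $U_j$ with densities $p_{t_j}$, and $\xi$ has polynomial length.

Draw $w$ on a bouquet of circles that bound disjoint discs of areas $t_j$, and give area $s$ to the outer face. The joint law of the $U_j$ is then multiplied by a density which is uniformly $1+O(e^{-s/2})$, because $c_2(\lambda)\geq1$ for $\lambda\neq0$. A polynomially bounded integer $s$ therefore suffices.
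\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By \cite{Ver}, evaluating the Tutte polynomial of planar graphs at a rational point $(x,y)$ is \#P-hard, unless $(x-1)(y-1)\in\{1,2\}$ or $(x,y)=\pm(1,1)$. We use the point $(N^2+1,2)$. As the polynomial is multiplicative, we may restrict to connected graphs with $m\geq1$ edges.

Embed such a graph in the plane, and let $\nu$ be its number of vertices. Give the labels $2j-1$ and $2j$ to the two halves of the edge $j$. Let $\pi$ be the permutation that rotates the half-edges around the vertices. Then $\mathrm{cyc}(\pi\tau_S)$ is the number of boundary components of a neighbourhood of the spanning subgraph with edge set $S$. By Euler's formula it equals $2k(S)+|S|-\nu$, where $k(S)$ is the number of connected components. Hence
\[
Z_\pi(1/N,\ldots,1/N)=N^{-\nu}\sum_SN^{2k(S)},
\]
which is $N^{2-\nu}$ times the required value of the Tutte polynomial.

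Let $Z_j$ be the value of $Z_\pi$ when the first $j$ variables are $1/N$ and the others are $0$. We know that $Z_0=N^\nu$, and we compute the $Z_j$ in turn. As a function of the $j$th variable $c$, with the earlier ones equal to $1/N$ and the later ones equal to $0$, the quantity $Z_\pi$ has the form
\[
\phi(c)=Z_{j-1}+bc .
\]
A transposition changes the number of cycles by one, so $Z_{j-1}/N\leq b\leq NZ_{j-1}$. The zero $c_*$ of $\phi$ thus lies in $[-N,-1/N]$. Moreover $1\leq Z_{j-1}\leq(2N^2)^m$, and $N^mb$ is an integer. Knowing $c_*$ within $2^{-C m}$, for a suitable constant $C=C(N)$, therefore determines $b$, and with it $Z_j=\phi(1/N)$. It remains to locate $c_*$ within $O(\eta)$, where $\eta=2^{-p}$, in time polynomial in $p$.

With an oracle for the first problem, Lemma \ref{lem:gadget} gives the sign of $\phi(c)$ whenever $|\phi(c)|>\eta$, and so whenever $|c-c_*|>N\eta$. In a bisection of $[-N,0]$, the point $c_*$ stays within $N\eta$ of the current interval, whatever the other answers are.

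With an oracle for the second problem, Lemma \ref{lem:gadget} gives a number $e(c)$, rounded to a fixed dyadic grid, such that
\[
\tfrac12|\phi(c)|-\eta\leq e(c)\leq2|\phi(c)|+\eta .
\]
Start from $c=0$, which is larger than $c_*$. If $e(c)\leq4\eta$, then $|c-c_*|\leq10N\eta$ and we stop. Otherwise $\frac25\phi(c)\leq e(c)\leq3\phi(c)$, and we decrease $c$ by $e(c)/(3NZ_{j-1})$. This step is between $\frac2{15N^2}(c-c_*)$ and $c-c_*$. So $c$ remains at least $c_*$, the distance to $c_*$ decreases geometrically, and the procedure stops after $O(p+m)$ steps.
\end{proof}

\begin{thebibliography}{DGHK}

\bibitem[AS]{AS} T. Arakawa and T. Suzuki, Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra, \emph{J. Algebra} 209 (1998).

\bibitem[Bou]{Bou} D. V. Boulatov, Wilson loop on a sphere, \emph{Mod. Phys. Lett. A} 9 (1994).

\bibitem[Bre]{Bre} R. P. Brent, Fast multiple-precision evaluation of elementary functions, \emph{J. ACM} 23 (1976).

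\bibitem[Dah]{Dah} A. Dahlqvist, Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike--Schur--Weyl duality and spin networks, arXiv:2603.11374.

\bibitem[DN]{DN} A. Dahlqvist and J. Norris, Yang--Mills measure and the master field on the sphere, \emph{Comm. Math. Phys.} 377 (2020). Numbering as in arXiv:1703.10578.

\bibitem[DaK]{DaK} J.-M. Daul and V. A. Kazakov, Wilson loop for large $N$ Yang--Mills theory on a two-dimensional sphere, \emph{Phys. Lett. B} 335 (1994).

\bibitem[DoK]{DoK} M. R. Douglas and V. A. Kazakov, Large $N$ phase transition in continuum QCD$_2$, \emph{Phys. Lett. B} 319 (1993).

\bibitem[DGHK]{DGHK} B. K. Driver, F. Gabriel, B. C. Hall and T. Kemp, The Makeenko--Migdal equation for Yang--Mills theory on compact surfaces, \emph{Comm. Math. Phys.} 352 (2017).

\bibitem[GJ]{GJ} L. A. Goldberg and M. Jerrum, The complexity of computing the sign of the Tutte polynomial, \emph{SIAM J. Comput.} 43 (2014).

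\bibitem[Hal]{Hal} B. C. Hall, The large-$N$ limit for two-dimensional Yang--Mills theory, \emph{Comm. Math. Phys.} 363 (2018).

\bibitem[Jae]{Jae} F. Jaeger, Composition products and models for the homfly polynomial, \emph{Enseign. Math.} 35 (1989).

\bibitem[Jon]{Jon} V. F. R. Jones, Hecke algebra representations of braid groups and link polynomials, \emph{Ann. of Math.} 126 (1987).

\bibitem[Kaz]{Kaz} V. A. Kazakov, Wilson loop average for an arbitrary contour in two-dimensional $\U(N)$ gauge theory, \emph{Nucl. Phys. B} 179 (1981).

\bibitem[Lem]{Lem} T. Lemoine, Almost flat highest weights and application to Wilson loops on compact surfaces, arXiv:2303.11286.

\bibitem[L\'ev17]{Lev17} T. L\'evy, The master field on the plane, \emph{Ast\'erisque} 388 (2017).

\bibitem[L\'ev26]{Lev26} T. L\'evy, A combinatorial formula for Wilson loop expectations on compact surfaces, arXiv:2603.08509.

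\bibitem[LM]{LM} T. L\'evy and M. Ma\"ida, On the Douglas--Kazakov phase transition, \emph{ESAIM Proc. Surveys} 51 (2015).

\bibitem[Opd]{Opd} E. M. Opdam, A generating function for the trace of the Iwahori--Hecke algebra, in \emph{Studies in Memory of Issai Schur}, Birkh\"auser, 2003.

\bibitem[OR]{OR} R. Orellana and A. Ram, Affine braids, Markov traces and the category $\mathcal O$, in \emph{Algebraic Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007.

\bibitem[PPSY]{PPSY} M. Park, J. Pfeffer, S. Sheffield and P. Yu, Wilson loop expectations as sums over surfaces on the plane, arXiv:2305.02306.

\bibitem[Pol]{Pol} M. Polyak, Minimal generating sets of Reidemeister moves, \emph{Quantum Topol.} 1 (2010).

\bibitem[Rus]{Rus} B. Rusakov, Wilson loops in large $N$ QCD on a sphere, \emph{Phys. Lett. B} 329 (1994).

\bibitem[Ver]{Ver} D. Vertigan, The computational complexity of Tutte invariants for planar graphs, \emph{SIAM J. Comput.} 35 (2005).

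\end{thebibliography}

\end{document}
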